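\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\GG}{\left\langle\frac{\alpha_sGG}{\pi}\right\rangle}
\newcommand{\xb}{\bar{\xi}}
\begin{document}
\begin{center}
{\large\bf Analysis of the $Y(4660)$ and related states with non-factorizable
QCD sum rules at order $\alpha_s^2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this article, we calculate the two-gluon exchange between the two quark
loops in the correlation function of the current $\bar Q\gamma_\mu Q\,\bar qq$,
which has been used to describe the $Y(4660)$ as a $\psi'f_0(980)$ bound state.
This is the lowest perturbative term in which the two mesons interact, and the
existing sum rules do not contain it. For massless light quarks and large
$m_Q$ we obtain it in closed form, together with the non-factorizable gluon
condensate term. The leading terms are attractive, they are the same for all
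light bilinears without derivatives, and the binding of the heavy quarks can
only reduce them. We then evaluate the tetraquark-adequate sum rule, show that
it depends on two constants which change when the current is redefined, and
derive a version free of them. We estimate that the new terms shift the
conventional sum rule masses by less than about $20\,\rm{MeV}$. At this
accuracy they give no evidence for a bound state pole.
\end{abstract}

\section{Introduction}
The Belle collaboration discovered the $Y(4660)$ in the process
$e^+e^-\to\psi'\pi^+\pi^-$, with a mass of $4664\pm11\pm5\,\rm{MeV}$
\cite{Belle}, and the BaBar and BESIII collaborations confirmed it
\cite{Confirm}. It has been described as an excited charmonium, a tetraquark
state and a baryonium, see Refs.\cite{Review}. The peak lies at the
$\psi'f_0(980)$ threshold. In Ref.\cite{Guo}, Guo, Hanhart and Meissner propose
that these two mesons form a bound state. In Ref.\cite{DV}, Dubynskiy and
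Voloshin develop the related picture of a charmonium bound inside a light
hadron.

In Ref.\cite{WZ}, Wang and Zhang examine this assignment with the QCD sum rules
\cite{SVZ} for the current $\bar c\gamma_\mu c\,\bar ss$, and obtain
$M_Y=4.71\pm0.26\,\rm{GeV}$. They also predict $\psi'\sigma$,
$\Upsilon'''f_0(980)$ and $\Upsilon'''\sigma$ states at $4.59\pm0.19$,
$11.57\pm0.20$ and $11.52\pm0.18\,\rm{GeV}$. In Ref.\cite{ANR}, Albuquerque,
Nielsen and Rodrigues da Silva obtain $4.67\pm0.09\,\rm{GeV}$ with the same
current. Both calculations are of order $\alpha_s^0$. For other four-quark
currents, the $\mathcal{O}(\alpha_s)$ corrections have been calculated
\cite{NLO}, and the $\mathcal{O}(\alpha_s^2)$ corrections have been included in
the factorization approximation \cite{N2LO}.

The two quark loops of this current are color singlets, so they cannot exchange
a single gluon. Through $\mathcal{O}(\alpha_s)$ the perturbative correlation
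function is thus a product of two meson correlation functions. Kondo, Morimatsu
and Nishikawa argue that such reducible terms must be removed from multiquark
sum rules \cite{KMN}. Lucha, Melikhov and Sazdjian formulate
``tetraquark-adequate'' sum rules, which keep only the non-factorizable terms
\cite{LMS} (see Ref.\cite{LMS26} for a recent review, and Refs.\cite{Debate} for
Wang's objections and the reply). They point out that their sum rules need the
non-factorizable $\mathcal{O}(\alpha_s^2)$ diagrams, which were unknown. To our
knowledge, these diagrams have not been calculated since.

In this article, we calculate them for the current of Ref.\cite{WZ} in the heavy
quark expansion. For a point-split current we obtain the first two orders
completely, together with the leading gluon condensate term,
Eqs.(\ref{R1})--(\ref{R32}). We bound the leading terms to all orders in the
heavy quark potential, Eq.(\ref{bound}). For the local current we obtain the
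spectral density up to two renormalization constants, Eq.(\ref{main}). These
results do not depend on which form of the sum rule one prefers, and we apply
them to both forms.

Section 2 contains the derivation and section 3 the numerical estimates. We
conclude in section 4, and give the longer calculations in the appendix.

\section{Non-factorizable QCD sum rules for the $Y(4660)$ and related states}
We start from the correlation function
\begin{gather}
\Pi_{\mu\nu}(p)=i\int d^4x\,e^{ip\cdot x}
\langle0|T\,J_\mu(x)J^\dagger_\nu(0)|0\rangle\,,\\
J_\mu=V_\mu S\,,\qquad V_\mu=\bar Q\gamma_\mu Q\,,\qquad
S=\bar qq-\langle\bar qq\rangle\,,
\end{gather}
where $\bar qq$ stands for $\bar ss$ or $(\bar uu+\bar dd)/\sqrt2$. The
subtraction removes the term $\langle\bar qq\rangle^2\langle VV\rangle$, which
Ref.\cite{WZ} also omits. We write $m=m_Q$, set the light quark masses to zero,
and neglect $Q\bar Q$ annihilation.

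The spin-1 spectral density is $\rho=\rho_F+\rho_T$, where $\rho_F$ comes from
the product $\langle VV\rangle\langle SS\rangle$ and $\rho_T$ is the remainder.
With $\langle0|J_\mu|Y\rangle=\lambda_Y\epsilon_\mu$, the conventional and the
tetraquark-adequate sum rules are, respectively,
\begin{align}
\lambda_Y^2e^{-M_Y^2/M^2}&=\int_{4m^2}^{s_0}ds\,
\left[\rho_F(s)+\rho_T(s)\right]e^{-s/M^2}\,,\label{conv}\\
\lambda_Y^2e^{-M_Y^2/M^2}&=\int_{4m^2}^{s_0}ds\,\rho_T(s)\,e^{-s/M^2}\,.
\label{adeq}
\end{align}
Each loop in $\rho_T$ needs at least two gluon legs. Up to dimension 4, the
lowest order terms are therefore the exchange of two gluons, and the exchange of
one gluon with one vacuum gluon field attached to each loop.

The local product $V_\mu S$ needs renormalization, so we first separate its two
factors by a Euclidean time $\delta$,
\begin{equation}
C(t,\delta)\,\delta_{ij}=\int d^3x\,\langle S(\vec x,T)\,V_i(\vec x,T-\delta)\,
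V_j^\dagger(\vec0,\delta)\,S(\vec0,0)\rangle\,,\qquad T=t+2\delta\,.
\end{equation}
We split $C=C_F+C_T$ as before. The ratio $R=C_T/C_F$ is finite, gauge invariant
and independent of the renormalization scheme. We expand it in $1/m$ at fixed
$t$ and $\delta$. At the lowest order,
\begin{equation}
C_F=\frac{18}{\pi^4T^6}\left(\frac{m}{4\pi t}\right)^{3/2}e^{-2mt}\,.
\end{equation}
For $\delta=0$ we have $C=\int dE\,\rho\,e^{-(2m+E)t}$ with $E=\sqrt s-2m$, so
the lowest order density is
\begin{equation}
\rho_0=\frac{32\,m^{3/2}E^{13/2}}{15015\,\pi^6}\,.
\end{equation}
This agrees with the threshold limit of the density $\rho_0$ in Ref.\cite{WZ}.

For the heavy loop we use the multipole expansion \cite{Multipole}. At large
$m$, the loop in a gluon field is an average of Wilson loops over
non-relativistic paths. The relative coordinate $\vec r(\tau)$ has the reduced
mass $m/2$ and vanishes at $\tau=\delta$ and $\tau=T-\delta$. It is a Gaussian
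variable with $\langle r_i(\tau_1)r_j(\tau_2)\rangle=\delta_{ij}K$, where
\begin{equation}
K(\tau_1,\tau_2)=\frac{2(\tau_1-\delta)(T-\delta-\tau_2)}{m\,t}\,,\qquad
\tau_1\le\tau_2\,.
\end{equation}
The flux through the thin loop is $\int d\tau\,r_iF_{i4}(\vec0,\tau)$. The field
thus multiplies the free loop by
\begin{equation}
1-\frac{g_s^2}{2N_c}\int_{\delta<\tau_1<\tau_2<T-\delta}d\tau_1d\tau_2\,
K(\tau_1,\tau_2)\,F^a_{i4}(\tau_1)F^a_{i4}(\tau_2)+\cdots\,.\label{heavy}
\end{equation}
The magnetic couplings, the higher multipoles and the motion of the center of
mass enter at order $1/m^2$. In a constant vacuum field, Eq.(\ref{heavy}) gives
$1-\frac{\pi^2t^3}{72m}\GG$, the result of Bell and Bertlmann \cite{BB}.

The light loop supplies a second factor $\delta^{ab}/(2N_c)$, and the gluon
self-couplings do not contribute at this order. We may therefore calculate with
an Abelian field of charge $e=g_s$, and multiply the two-gluon exchange by
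$(N_c^2-1)/(4N_c^2)=2/9$. We need the connected function
\begin{equation}
W(\tau_1,\tau_2)=\sum_i\frac{\langle S(T)F_{i4}(\tau_2)F_{i4}(\tau_1)S(0)
\rangle_{c}}{\langle S(T)S(0)\rangle}
\end{equation}
at order $e^2$, with all four points on the time axis.

At this order $W$ is a free massless correlation function with two conserved
currents, integrated with two free photon propagators. It is conformally
covariant, and $F_{i4}$ has weight 2. We use this freedom to send $\tau_2$ to
infinity. Since $\langle F_{j4}(x)F_{i4}(\tau_2)\rangle\to
-\delta_{ij}/(\pi^2\tau_2^4)$, that insertion becomes a constant electric field.
It remains to find the field which the light loop induces at $\tau=\xi T$ in a
constant background $F_{i4}=1$. In the appendix we show that the induced
$F_{i4}$, summed over the three directions $i$, is
\begin{gather}
X(\xi)=-\frac{e^2}{8\pi^2}f(\xi)\,,\label{X}\\
f(\xi)=\frac{1+2\xi\xb}{\xi^2\xb^2}
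+\frac{(1+\xb)(1-2\xb)}{\xb^3}\ln|\xi|
+\frac{(1+\xi)(1-2\xi)}{\xi^3}\ln|\xb|\,,\label{f}
\end{gather}
where $\xb=1-\xi$.

For finite $\tau_2$, covariance gives $W=e^2f(\xi)/[8\pi^4(\tau_2-\tau_1)^4]$,
where $\xi$ is now the cross ratio $\tau_1(\tau_2-T)/[T(\tau_2-\tau_1)]$. For
$0<\tau_1<\tau_2<T$ we put $\xi=-z/(1-z)$ and $H=-\xi^2\xb^2f$, and obtain
\begin{gather}
W=-\frac{e^2}{8\pi^4}\,
\frac{T^4\,H(z)}{\tau_1^2(T-\tau_1)^2\,\tau_2^2(T-\tau_2)^2}\,,\qquad
z=\frac{\tau_1(T-\tau_2)}{\tau_2(T-\tau_1)}\,,\label{W}\\
H(z)=-1-\frac{(1+z)^2}{z}\ln(1-z)+\frac{2z}{(1-z)^2}
+\frac{z^2(2-z)(1+z)}{(1-z)^3}\ln z\,.\label{H}
\end{gather}

The limit $\tau_2\to\tau_1$ provides an independent check of the sign and the
normalization. The logarithmic part of $-W$ must then be the photon energy
density. The total energy density of the state created by an operator of
dimension 3 is
\begin{equation}
\mathcal{E}(\tau)=\frac{3}{2\pi^2}\frac{T^4}{\tau^4(T-\tau)^4}\,,\label{energy}
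\end{equation}
and the photons carry the fraction $-\frac{e^2}{3\pi^2}\ln(\tau_2-\tau_1)$ of it
\cite{AP}. The product agrees with Eq.(\ref{W}), because $H\to-4\ln(1-z)$.

The functions $H$ and $f$ are both positive on the interval $(0,1)$. The sum of
the first two terms of $H$ is positive since $-\ln(1-z)>z$. By
$-\ln z\le(1-z)/\sqrt z$, the sum of the last two is at least
$z(1-\sqrt z)(2-z^{3/2}-z^2)/(1-z)^2>0$. For $f$, symmetry allows us to take
$\xi\ge1/2$. The third term is then non-negative. The second is at least
$-1/(\xi\xb^2)$, since $-\ln\xi\le\xb/\xi$, and the first exceeds
$1/(\xi\xb^2)$.

We can now assemble the ratio,
\begin{equation}
R=R_1+R_G+R_{3/2}+\mathcal{O}(1/m^2)\,,
\end{equation}
where the remainder may contain logarithms. To obtain the two-gluon term $R_1$,
we insert Eq.(\ref{W}) into Eq.(\ref{heavy}) and change to the variables
$v_k=\tau_k/(T-\tau_k)$. With $y=\delta/(t+\delta)$, the range is
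$y<v_1<v_2<1/y$, and the measure multiplying $H(v_1/v_2)$ is proportional to
\[
\frac{dv_1dv_2}{v_1v_2}\,(1+v_1)\left(1-\frac{y}{v_1}\right)
\left(1+\frac1{v_2}\right)(1-yv_2)\,.
\]
The integration at fixed $z=v_1/v_2$ is elementary, and gives
\begin{align}
R_1&=\frac{8\alpha_s^2}{9\pi^2\,mt\,(1+y)^2}\int_{y^2}^1\frac{dz}{z}\,
k(z,y)H(z)\,,\label{R1}\\
k(z,y)&=\left[(1-y)^2+z+\frac{y^2}{z}\right]\ln\frac{z}{y^2}
+\left(1-\frac{y^2}{z}\right)\left(\frac zy-2z-2+y\right)\,.\nonumber
\end{align}

In the condensate term $R_G$, one field in Eq.(\ref{heavy}) is the vacuum field.
The other is the induced field, which equals $X/(6N_c)$ times the vacuum field.
Using $\langle F^a_{i4}F^a_{i4}\rangle=\langle GG\rangle/4$ and
$\int d\tau'K(\tau,\tau')=(\tau-\delta)(T-\delta-\tau)/m$, we find
\begin{equation}
R_G=\frac{\pi\alpha_s}{216\,m}\GG\int_\delta^{T-\delta}d\tau\,
(\tau-\delta)(T-\delta-\tau)\,f(\tau/T)\,.\label{RG}
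\end{equation}
Both $R_1$ and $R_G$ are positive for all $t$ and $\delta$, because $K$, $H$ and
$f$ are positive. They enhance the correlation function, as an attractive
potential does.

The first correction comes from light quarks which pass within a distance $r$ of
the heavy pair, where the multipole expansion fails. It is derived in the
appendix,
\begin{equation}
R_{3/2}=-\frac{16\,\alpha_s^2}{27\sqrt\pi}\,
\frac{t^{5/2}\,(6T^2-5t^2)}{T^3\left[m\delta(t+\delta)\right]^{3/2}}\,.
\label{R32}
\end{equation}

The leading terms are not special to the scalar bilinear. Between two points on
the time axis, a constant electric field gives no first order correction to the
quark propagator, see Eq.(\ref{prop}). The field of an insertion $F_{i4}(\tau)$
is the inversion of a constant field, so it gives none either. Both gluons must
therefore attach to the same light quark. After the sum over $i$, rotational
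symmetry, parity and chirality make the second order correction a multiple of the
free propagator. Hence $R_1$ and $R_G$ are the same for all the bilinears
$\bar q\,\Gamma q'$, and they are multiplied by $3/2$ for three-quark currents
without derivatives. They do not depend on the spin of the $S$-wave heavy pair.
The formulas thus also cover currents of the types $J/\psi\,\pi$,
$J/\psi\,\phi$, $\eta_cf_0$ and $J/\psi\,p$.

So far the heavy quarks have been free. To build the quarkonia, their potential
must be summed to all orders. In the dipole approximation the pair feels the
singlet potential $V_s(r)$ outside the interval $(\tau_1,\tau_2)$, and the octet
potential $V_o(r)$ inside it \cite{Multipole,pNRQCD}. The light loop is
unchanged, and $K$ is replaced by
\begin{equation}
K_V=\frac{\left\langle\vec r(\tau_1)\cdot\vec r(\tau_2)\,
\exp\left[-\int_\delta^{T-\delta}V_s\,d\tau
-\int_{\tau_1}^{\tau_2}(V_o-V_s)\,d\tau\right]\right\rangle}
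{3\left\langle\exp\left[-\int_\delta^{T-\delta}V_s\,d\tau\right]\right\rangle}\,,
\label{KV}
\end{equation}
where the averages are over the free paths. In the appendix we prove that
$0\le K_V\le K$ if $V_s$ is non-decreasing and $V_o\ge V_s$. The Coulomb
potentials satisfy both conditions. Since $H$ and $f$ are positive, the resummed
terms obey
\begin{equation}
0\le R_1^{V}\le R_1\,,\qquad 0\le R_G^{V}\le R_G\,.\label{bound}
\end{equation}
The large Coulomb corrections of the heavy loop therefore cannot increase the
relative size of these terms.

We now take the local limit. With the integrals in the appendix, we find for
$\delta\to0$, omitting terms which vanish,
\begin{align}
R_1&=\frac{8\alpha_s^2}{9\pi^2m}\left\{\frac{\pi^2+3}{3\delta}
+\frac1t\left[(2\pi^2+3)\ln\frac t\delta-\frac{9\pi^2}{4}-9\zeta(3)-\frac34
\right]\right\}\,,\label{R1loc}\\
R_G&=\frac{\pi(2\pi^2-3)}{648}\,\frac{\alpha_st^3}{m}\GG\,,\label{RGloc}\\
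R_{3/2}&=-\frac{16\,\alpha_s^2}{27\sqrt\pi\,(m\delta)^{3/2}}
\left(1+\frac{33\delta}{2t}\right)\,.
\end{align}
Every term which depends on $\delta$ is either constant in $t$ or proportional to
$1/t$. Such terms are absorbed by the redefinition
\begin{equation}
J_\mu\to\left[1+\alpha_s^2\left(c'+c''\,\frac{-\partial^2-4m^2}{4m^2}\right)
\right]J_\mu\,,\label{redef}
\end{equation}
which multiplies the spectral density by $1+2\alpha_s^2(c'+c''E/m)$. In
particular, $R_{3/2}$ leaves no other trace. The coefficients of $\ln t/t$ and
$t^3$ cannot be changed in this way.

For the local relativistic current, loop momenta of order $m$ replace $J_\mu$ by
a series of non-relativistic operators \cite{BS}. By dimensional analysis, the
singlet-singlet operators generated at order $\alpha_s^2$ only change the
constant and the $1/t$ term.

One-gluon exchange also generates octet-octet operators, which can return to the
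singlet channel through one soft gluon. Those suppressed by $1/m$ do not
contribute at our accuracy. If the heavy pair is in an $S$-wave, the return costs
another power of $1/m$. If it is in a $P$-wave, the return needs the first order
electric correction of a light propagator, which vanishes. The unsuppressed
operator follows from the four vertex diagrams with both heavy momenta equal to
$p$ and zero light momenta. In Minkowski notation, their sum is proportional to
\begin{align}
&\int\frac{d^dk\;k_\alpha k_\beta}{(k^2)^2(k^2+2p\cdot k)}\,
\{\sigma^{\lambda\alpha},\gamma_i\}T^a\otimes\sigma_\lambda{}^\beta T^a
\nonumber\\
&\qquad\propto\left(\frac1{\bar\epsilon}+\ln\frac{\mu^2}{m^2}+3\right)
\{\sigma^{\lambda\alpha},\gamma_i\}T^a\otimes\sigma_{\lambda\alpha}T^a\,,
\end{align}
as the $p_\alpha p_\beta$ part vanishes between the threshold spinors. We define
the local current by subtracting this term completely, so that it has no
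octet-octet component at threshold. This is the $\overline{\rm MS}$ subtraction
of the mixing at $\mu=e^{-3/2}m$.

The inverse Laplace transform of $t^{-\nu}\ln t$ is
$E^{\nu-1}[\psi(\nu)-\ln E]/\Gamma(\nu)$. With $C_F\propto t^{-15/2}e^{-2mt}$,
Eqs.(\ref{R1loc}) and (\ref{RGloc}) give the non-factorizable spectral density,
\begin{gather}
\rho_T=\rho_0\,\varepsilon(E)\,,\qquad
\varepsilon(E)=c_0\alpha_s^2+a\,\frac Em\ln\frac\Lambda E+\frac{b}{mE^3}
+\mathcal{O}(1/m^2)\,,\label{main}\\
a=\frac{16(2\pi^2+3)}{135\pi^2}\,\alpha_s^2\,,\qquad
b=\frac{143\pi(2\pi^2-3)}{576}\,\alpha_s\GG\,.\nonumber
\end{gather}
The constants $c_0$ and $\Lambda$ belong to the definition of the current, and
Eq.(\ref{redef}) can give them any values. In the $\overline{\rm MS}$ scheme,
$c_0$ and $\Lambda/m$ are pure numbers, which we have not calculated.

This freedom matters for the sum rule (\ref{adeq}). The redefinition
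(\ref{redef}) moves no pole, and it changes a true residue only by a relative
amount $\mathcal{O}(\alpha_s^2)$. However, it changes the right side of
Eq.(\ref{adeq}) at its leading order. The assumption that one pole saturates
$\rho_T$ below $s_0$ therefore cannot hold in all schemes.

The simplest duality ansatz whose form survives the redefinition is a pole plus
$\rho_0$ times an unknown linear function of $E$. Let $E_0=\sqrt{s_0}-2m$ and
$x=E/E_0$. We integrate over $0<E<E_0$ with the weight
\begin{equation}
P(x)=x^{-13/2}\frac{d^2}{dx^2}\left[x^{17/2}(1-x)^2\right]
=\frac{255-646x+399x^2}{4}\,.
\end{equation}
Two integrations by parts turn $\int x^{13/2}P\varepsilon\,dx$ into
$\int x^{17/2}(1-x)^2\,\frac{d^2\varepsilon}{dx^2}\,dx$. The linear function,
$c_0$ and $\Lambda$ all drop out, and we obtain the subtracted sum rule
\begin{equation}
\frac{\lambda_Y^2}{\lambda_F^2}\,P\!\left(\frac{M_Y-2m}{E_0}\right)
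=-\frac{40}{2261}\,\frac{aE_0}{m}+\frac{160}{143}\,\frac{b}{mE_0^3}\,,\qquad
\lambda_F^2=\int_{4m^2}^{s_0}ds\,\rho_0\,.\label{sub}
\end{equation}

\section{Numerical results and discussions}
For a direct comparison we adopt the central inputs of Ref.\cite{WZ}:
$m_c=1.35\,\rm{GeV}$, $m_b=4.8\,\rm{GeV}$, $\GG=(0.33\,\rm{GeV})^4$ and
$\alpha_s(1\,\rm{GeV})=0.6$. Then $a=0.0983$ and $b=0.0929\,\rm{GeV}^4$. A higher
scale in $\alpha_s$ would reduce both.

Near the pole, the Borel weight is proportional to $e^{-Et}$ with $t=2M_Y/M^2$.
The central parameters of the four channels in Ref.\cite{WZ} correspond to
$t=(2.9-3.1)\,\rm{GeV}^{-1}$ and $E_0=(2.4-2.6)\,\rm{GeV}$. We take
$t=3\,\rm{GeV}^{-1}$ and $E_0=2.5\,\rm{GeV}$ for all of them.

In this section $\langle\cdots\rangle$ is the average over $0<E<E_0$ with the
weight $E^{13/2}e^{-Et}$. The averages can be evaluated by hand from
\begin{equation}
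I(\nu)=\int_0^1dx\,x^{\nu-1}e^{E_0t(1-x)}
=\sum_{n\ge0}\frac{(E_0t)^n}{\nu(\nu+1)\cdots(\nu+n)}\,,
\end{equation}
with $I(15/2)=0.50772$, $I'(15/2)=-0.17093$ and $\nu I(\nu)=1+E_0t\,I(\nu+1)$.
In units of GeV,
\begin{gather}
\langle E\rangle=1.843\,,\qquad\langle E^{-2}\rangle=0.375\,,\qquad
\langle E^{-3}\rangle=0.278\,,\nonumber\\
\left\langle E\ln\frac\Lambda E\right\rangle=1.843\ln\frac{\Lambda}{1.898}\,,
\qquad
\left\langle E^2\ln\frac\Lambda E\right\rangle=3.582\ln\frac{\Lambda}{1.985}\,.
\end{gather}
The density $\rho_0$ alone gives $M_Y=2m+\langle E\rangle=4.54\,\rm{GeV}$ and
$11.44\,\rm{GeV}$. These are close to the values $4.59\,\rm{GeV}$ and
$11.52\,\rm{GeV}$ of Ref.\cite{WZ} for massless light quarks.

In the conventional sum rule (\ref{conv}), the new terms shift the mass at first
order by
\begin{equation}
\Delta M_Y=\langle E\varepsilon\rangle-\langle E\rangle\langle\varepsilon\rangle
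=\frac{0.018\,\rm{GeV}^2}{m}\,\ln\frac{\Lambda}{9.3\,\rm{GeV}}\,,
\end{equation}
which is independent of $c_0$. The coefficient of the logarithm is
$13\,\rm{MeV}$ for charm and $4\,\rm{MeV}$ for bottom. In Table 1 we vary
$\Lambda$ from $2m$ to $8m$. This range is a choice, based on $\Lambda$ being a
hard scale. The shift stays below $20\,\rm{MeV}$, far inside the uncertainties
$260\,\rm{MeV}$ and $90\,\rm{MeV}$ of Refs.\cite{WZ,ANR}. The published masses
are thus stable against the leading interaction between the two mesons. For the
same reason, their agreement with the $Y(4660)$ does not test that interaction.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
channel & $\Lambda$ & $\Delta M_Y$ (MeV) & $M_Y$ (GeV) &
$\langle\varepsilon\rangle$\\ \hline
 & $2m_c$ & $-17$ & $4.29$ & $0.07$\\
$c\bar cq\bar q$ & $4m_c$ & $-7$ & $4.50$ & $0.16$\\
 & $8m_c$ & $+2$ & $4.55$ & $0.25$\\ \hline
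 & $2m_b$ & $0$ & $11.45$ & $0.07$\\
$b\bar bq\bar q$ & $4m_b$ & $+3$ & $11.47$ & $0.09$\\
 & $8m_b$ & $+5$ & $11.49$ & $0.12$\\ \hline\hline
\end{tabular}
\end{center}
\caption{The third column is the mass shift in the conventional sum rule
(\ref{conv}). The last two columns are the mass and the relative pole strength
from the tetraquark-adequate sum rule (\ref{adeq}) with $c_0=0$.}
\end{table}

The tetraquark-adequate sum rule (\ref{adeq}) gives
$M_Y=2m+\langle E\varepsilon\rangle/\langle\varepsilon\rangle$. At equal masses,
its squared residue is $\langle\varepsilon\rangle$ times the conventional one.
Table 1 shows the results for $c_0=0$, which normalizes the current to the
product of the two bilinears at threshold. Only $(7-25)\%$ of the conventional
pole strength remains. In the charm channel the strength varies by a factor of
almost four, which illustrates the scheme dependence found above. These entries
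should not be read as determinations of hadron parameters.

The subtracted sum rule (\ref{sub}) has no such dependence. For
$M_Y=4.66\,\rm{GeV}$ and $11.57\,\rm{GeV}$, the weight is $P=-1.55$ and $-1.57$,
and
\begin{equation}
\frac{\lambda_Y^2}{\lambda_F^2}=
\begin{cases}
(2.1-3.2)\times10^{-3}\approx-1\times10^{-3}\,, & c\bar cq\bar q\,,\\
(0.6-0.9)\times10^{-3}\approx-3\times10^{-4}\,, & b\bar bq\bar q\,.
\end{cases}
\end{equation}
In each bracket, the first number is the perturbative term and the number
subtracted from it is the condensate term. A pole which saturates the
conventional sum rule would have $\lambda_Y^2/\lambda_F^2\approx1$. Each of the
calculated terms is more than two orders of magnitude smaller, and their sum is
negative, so they give no evidence for such a pole. They do not exclude one
either. The condensate term exceeds the perturbative term, so the operator
product expansion has not converged for this weight, and Eq.(\ref{sub}) rests on
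a duality ansatz.

The accuracy of these estimates is limited. The expansion parameter
$\langle E\rangle/m$ is about $0.4$ for bottom and $1.4$ for charm, so the charm
numbers are an extrapolation and indicate only the order of magnitude. We have
omitted the strange quark mass and the non-factorizable condensates above
dimension 4, and so we do not distinguish the $f_0(980)$ from the $\sigma$. The
bound (\ref{bound}) is proved for the point-split function, and the numbers above
contain no Coulomb resummation. We do not claim a more precise mass for the
$Y(4660)$.

\section{Conclusion}
In this article, we have extended the QCD sum rules for the $\psi'f_0(980)$
current and its partners to the first order at which the two mesons interact. In
the heavy quark limit, we have obtained the non-factorizable
$\mathcal{O}(\alpha_s^2)$ term required by the tetraquark-adequate sum rules, and
the corresponding gluon condensate term. For the point-split current the leading
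terms are positive, they bound their resummed versions to all orders in the heavy
quark potential, and they apply to any $S$-wave quarkonium current multiplied by
a light meson or baryon current without derivatives.

For the local current, the calculation shows that the tetraquark-adequate sum
rule needs two subtractions, and we have given its subtracted form. The new terms
change the published masses very little, and up to dimension 4 they do not supply
the pole strength which the conventional analysis assigns to the bound states.
Whether the $Y(4660)$ is a $\psi'f_0(980)$ bound state remains open. A sum rule
test would need the higher non-factorizable condensates and the full dependence
on $m_c$.

\section*{Appendix}
{\bf The induced field.} We use Hermitian Euclidean Dirac matrices and
$D_\mu=\partial_\mu+ieA_\mu$, and write $\hat u=u_\mu\gamma_\mu$ and
$\hat F=\frac12F_{\mu\nu}\gamma_\mu\gamma_\nu$. To first order in a constant
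field, the massless propagator is \cite{NSVZ}
\begin{equation}
\langle q(x)\bar q(x')\rangle=
\frac{\exp\left(-ie\int_{x'}^xA\cdot dx\right)}{2\pi^2u^4}
\left[\hat u+\frac{ie\,u^2}{8}\{\hat u,\hat F\}\right]\,,\qquad u=x-x'\,,
\label{prop}
\end{equation}
where the path is straight and $A_\mu=-\frac12F_{\mu\nu}x_\nu$.

We set $T=1$, place the scalar vertices at $0$ and $e_4$, and place the current
$j_\mu=\bar q\gamma_\mu q$ at $w$. The sides of the triangle are $u_1=w-e_4$,
$u_2=e_4$ and $u_3=-w$. Define
\begin{gather*}
D_0=w^2\,,\quad D_1=(w-e_4)^2\,,\quad D_\xi=(w-\xi e_4)^2\,,\quad
\Delta=D_0-D_1=2w_4-1\,,\\
F(p,q)=F_{\mu\nu}p_\mu q_\nu\,,\qquad\phi=F(u_1,u_2)\,,\\
[u;p,q,r]=(u\cdot p)F(q,r)+(u\cdot q)F(r,p)+(u\cdot r)F(p,q)\,.
\end{gather*}
The three phases combine into $e^{ie\phi/2}$, and
${\rm Tr}(\{\hat u,\hat F\}\hat p\hat q\hat r)=-8[u;p,q,r]$. The two orientations
of the loop contribute equally, so that
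\begin{align}
\frac{\langle j_\mu(w)S(e_4)S(0)\rangle}{\langle S(e_4)S(0)\rangle}
&=-\frac{ie\,N_\mu}{4\pi^2D_0^2D_1^2}\,,\\
N_\mu&=2\phi\left[u_{1\mu}\,u_2\cdot u_3-u_{2\mu}\,u_1\cdot u_3
+u_{3\mu}\,u_1\cdot u_2\right]-u_1^2[u_1;u_2,u_3,e_\mu]\nonumber\\
&\quad-u_2^2[u_2;u_3,e_\mu,u_1]-u_3^2[u_3;e_\mu,u_1,u_2]\,.\nonumber
\end{align}
Expressing the scalar products through $D_0$ and $D_1$, we have
\begin{align}
N_\mu&=\phi\left[(1+2D_1+D_0)w_\mu-(1+D_1+2D_0)u_{1\mu}\right]\nonumber\\
&\quad-\tfrac12(D_1^2+D_0D_1-2D_0^2-D_0-1)F_{\mu\nu}u_{1\nu}\nonumber\\
&\quad-\tfrac12(D_0^2+D_0D_1-2D_1^2-D_1-1)F_{\mu\nu}w_\nu\,.
\end{align}
For the background $F_{i4}=1$, this reduces to
\begin{equation}
N_j=-\Delta\,(w_iw_j+\vec w^{\,2}\delta_{ij})\,,\qquad
N_4=w_i\,(D_0+D_1-\Delta^2)\,,
\end{equation}
and direct differentiation shows that the current is conserved.

The induced potential is $-ie$ times the convolution of the current with
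$1/(4\pi^2x^2)$. We form $\partial_iA_4-\partial_4A_i$ at the point $\xi e_4$ and
sum over $i$, with the result
\begin{equation}
X=-\frac{e^2}{8\pi^4}\int d^4w\,\vec w^{\,2}\,
\frac{(3-4\xi)D_0+(4\xi-1)D_1+\Delta^2}{D_0^2D_1^2D_\xi^2}\,.
\end{equation}
For a function of $\vec w^{\,2}$ and $w_4$, we have
$\int d^4w\,\vec w^{\,2}=\frac{3}{2\pi}\int d^6w$, a simple case of the dimension
shift \cite{Davydychev}. Hence
\begin{equation}
f=\tfrac32\left[(3-4\xi)J_{122}+(4\xi-1)J_{212}+J_{202}+J_{022}-2J_{112}\right]\,.
\label{fJ}
\end{equation}
Here, with $n=j+k+l$ and Feynman parameters obeying
$\alpha_1+\alpha_2+\alpha_3=1$,
\begin{gather*}
J_{jkl}=\int\frac{d^6w}{\pi^3D_0^jD_1^kD_\xi^l}
=\frac{\Gamma(n-3)}{\Gamma(j)\Gamma(k)\Gamma(l)}\int d\alpha\,
\frac{\alpha_1^{j-1}\alpha_2^{k-1}\alpha_3^{l-1}}{\mathcal{F}^{\,n-3}}\,,\\
\mathcal{F}=\alpha_1\alpha_2+\xi^2\alpha_1\alpha_3+\xb^2\alpha_2\alpha_3\,.
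\end{gather*}
The chain and star-triangle rules \cite{Star} give $J_{202}=1/\xi^2$,
$J_{022}=1/\xb^2$ and $J_{222}=1/(\xi\xb)^2$. The one-loop triangle function
\cite{UD} for collinear points is
\begin{equation}
\Phi(\xi)=\int\frac{d\alpha}{\mathcal{F}}
=-\frac{2\ln|\xi|}{\xb}-\frac{2\ln|\xb|}{\xi}\,.
\end{equation}
The parameter representation implies
\begin{gather*}
J_{221}+\xi^2J_{212}+\xb^2J_{122}=\Phi\,,\qquad
\xb J_{122}-\xi J_{212}=\tfrac12\Phi'\,,\\
J_{211}+J_{121}+J_{112}=\Phi\,.
\end{gather*}
Inserting the identity $D_\xi=\xb D_0+\xi D_1-\xi\xb$ into $J_{222}$ and into
$J_{212}+J_{122}$ gives two more relations,
\begin{gather*}
J_{221}=\xb J_{122}+\xi J_{212}-\frac{1}{\xi\xb}\,,\\
J_{211}+J_{121}=J_{112}+\frac1{\xi\xb}-\xi\xb\,(J_{122}+J_{212})\,.
\end{gather*}
The solution of these five linear equations has $J_{212}(\xi)=J_{122}(\xb)$ and
\begin{align}
J_{122}&=\frac{1}{3\xi\xb^2}-\frac{2+\xb}{3\xb^3}\ln|\xi|
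+\frac{\ln|\xb|}{3\xi^2}\,,\nonumber\\
J_{112}&=-\frac{1}{3\xi\xb}-\frac{1+2\xb}{3\xb^2}\ln|\xi|
-\frac{1+2\xi}{3\xi^2}\ln|\xb|\,.
\end{align}
Substitution into Eq.(\ref{fJ}) gives Eq.(\ref{f}).

\medskip\noindent
{\bf The local limit.} Let $h(n)=\int_0^1dz\,z^{n-1}H(z)$ and
$\sigma_n=\psi(n+1)+\gamma_E$. For the first two terms of $H$ we use
$-\int_0^1dz\,z^{n-1}\ln(1-z)=\sigma_n/n$. With $z=e^{-u}$ and $B=u/(e^u-1)$, the
last two terms equal $2B-B''-ue^{-u}$, and the Laplace transform of $B$ is
$\psi'(n+1)$. Therefore
\begin{equation}
h(n)=-\frac1n+\frac{\sigma_{n-1}}{n-1}+\frac{2\sigma_n}{n}
+\frac{\sigma_{n+1}}{n+1}+(2-n^2)\psi'(n+1)+n-\frac12-\frac1{(n+1)^2}\,.
\end{equation}
In particular,
\begin{align*}
h(0)&=\frac{2\pi^2}{3}+\frac12\,, & h'(0)&=2-6\zeta(3)\,,\\
h(1)&=\frac{\pi^2}{3}+1\,, & h'(1)&=\frac54+\frac{\pi^2}{12}-3\zeta(3)\,.
\end{align*}
Since $H\simeq9z/2$ at small $z$, the integral in Eq.(\ref{R1}) equals
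\[
\frac{h(1)}{y}-2\left[h(0)+h(1)\right](1+\ln y)+h'(0)+h'(1)+\mathcal{O}(y\ln y)\,.
\]
Together with $1/[t\,y(1+y)^2]=1/\delta-1/t+\mathcal{O}(\delta)$, this gives
Eq.(\ref{R1loc}). Eq.(\ref{RGloc}) follows from
\begin{equation}
\int_0^1d\xi\,\xi\xb f=2+2\int_0^1dx\left[\frac1x+
\left(\frac1{x^2}-\frac2x-1+2x\right)\ln(1-x)\right]=\frac{2\pi^2}{3}-1\,.
\end{equation}

\medskip\noindent
{\bf The term $R_{3/2}$.} In the expansion by regions \cite{BS}, this term comes
from gluon momenta $k\sim1/r$. On that scale the heavy pair is a static dipole,
whose potential obeys $|U(\vec k)|^2=2e^4(1-\cos\vec k\cdot\vec r\,)/k^4$. For a
unit density of massless quarks with momentum $\omega\vec n$, the second order
energy shift is
\begin{equation}
-\int\frac{d^3k}{(2\pi)^3}\,|U(\vec k)|^2\,
\frac{2\omega+\vec n\cdot\vec k}{k^2+2\omega\,\vec n\cdot\vec k}\,.
\end{equation}
We expand in $\omega/k$ and average over the direction of $\vec r$, which turns
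the last fraction into $4\omega/(3k^2)$. In dimensional regularization the
Fourier transform of $1/k^6$ is $r^3/(96\pi)$, and the scaleless term vanishes.
The shift is thus $e^4r^3\omega/(36\pi)$.

We replace $\omega$ by the energy density (\ref{energy}), restore the color
factor $2/9$, and use $\langle r^3\rangle=8\sqrt{2/\pi}\,K(\tau,\tau)^{3/2}$.
Then
\begin{equation}
R_{3/2}=-\frac{8\pi\alpha_s^2}{81}\int_\delta^{T-\delta}d\tau\,
\langle r^3(\tau)\rangle\,\mathcal{E}(\tau)\,.
\end{equation}
Eq.(\ref{R32}) follows with $\tau=(T+tx)/2$, $\beta=t/T$ and
\[
\int_{-1}^1dx\,\frac{(1-x^2)^{3/2}}{(1-\beta^2x^2)^4}
=\frac{\pi\,(6-5\beta^2)}{16\,(1-\beta^2)^{3/2}}\,.
\]

\medskip\noindent
{\bf The bound on $K_V$.} We first take bounded continuous potentials. We divide
the time interval into steps of lengths $\epsilon_j$, with $\tau_1$ and $\tau_2$
among the grid points. Let $r_j=|\vec r_j|$ and
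$x_j=mr_jr_{j+1}/(2\epsilon_j)$. After the angular integrations, the free
probability density $\mathcal{P}$ of the radii is $\prod_j\sinh x_j$ times
functions of single radii. It satisfies
$\partial_j\partial_l\ln\mathcal{P}\ge0$ for $j\ne l$, because $x\coth x$ is
increasing. For such a density, the Fortuin-Kasteleyn-Ginibre inequality
\cite{FKG} states that an increasing and a decreasing function of the radii have
a non-positive covariance.

At fixed radii, the directions $\vec n_j$ form a Markov chain with the weights
$\exp(x_j\,\vec n_j\cdot\vec n_{j+1})$. The mean of $\vec n_{j+1}$ at given
$\vec n_j$ is $L(x_j)\vec n_j$, where $L(x)=\coth x-1/x$ is positive and
increasing. The angular average of $\vec r(\tau_1)\cdot\vec r(\tau_2)$ is
therefore
\begin{equation}
\mathcal{A}=r(\tau_1)\,r(\tau_2)\prod_jL(x_j)\,,
\end{equation}
where the product runs over the steps between $\tau_1$ and $\tau_2$. This is a
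positive increasing function of the radii, with $\langle\mathcal{A}\rangle=3K$.

The weight $\mathcal{B}=\exp[-\sum_j\epsilon_jV_s(r_j)]$ is decreasing, and the
factor with $V_o-V_s$ in Eq.(\ref{KV}) lies between 0 and 1. Hence
\begin{equation}
0\le3K_V\le\frac{\langle\mathcal{A}\mathcal{B}\rangle}{\langle\mathcal{B}\rangle}
\le\langle\mathcal{A}\rangle=3K\,,
\end{equation}
and these inequalities survive the limit $\epsilon_j\to0$. For the Coulomb
potentials we truncate $V_s$ and $V_o$ at the values $\mp N$, which preserves
both hypotheses. We then let $N\to\infty$ by dominated convergence, since
$\int d\tau/r(\tau)$ has finite exponential moments over the free paths.

\end{document}
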